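# Inventory Placement and Online Fulfillment under Arbitrary Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retailer distributes $Q$ units of an item among warehouses and must then handle each order as it arrives. Known approximation ratios for this joint problem are fractions of total reward, and they require a demand model that admits a competitive fulfillment policy. We assume instead that shipping costs obey the triangle inequality, and we bound the cost of shipping and lost sales.

With $(1+\varepsilon)Q$ units, a polynomial-time placement procedure and an online policy pay $O(\varepsilon^{-1}\log(2/\varepsilon))$ times the cost of the best placement of $Q$ units under hindsight-optimal fulfillment. This holds for every demand model and every network size. If orders arrive in random order, the factor improves to $O(\log^2(2/\varepsilon))$, and we show that the best factor attainable with unlimited computation is $(2+o(1))\ln(1/\varepsilon)$. With exactly $Q$ units, the same procedures earn a fraction of the hindsight reward that tends to one as the hindsight cost per order tends to zero.

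## 1. Introduction

An online retailer decides where to store inventory before it knows who will order, and then chooses a warehouse for each order without knowing the later ones. The second problem is hard, so the first is often solved for a surrogate objective. Epstein and Ma (2024) make the case for the *Offline surrogate*, which evaluates a placement as if fulfillment could be done in hindsight. They obtain an $\alpha(1-(1-1/d)^d)$ fraction of the optimal reward, where $d$ bounds the number of warehouses that can serve a location and the demand model admits an $\alpha$-competitive policy. In their two examples $\alpha=1/2$, which gives about $0.316$ on a fully flexible network.

That result leaves two questions about the surrogate.

1. **Does it control cost?** When most orders are filled, placements differ mainly in shipping cost. Earning a constant fraction of the reward is consistent with multiplying this cost by an arbitrary factor. Jasin et al. (2024) show that Offline Placement can indeed be arbitrarily costly under myopic fulfillment.
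2. **Does it need a well-behaved demand model?** The two examples assume independence, across time or across locations. Promotions, weather and seasonality can break both.

We answer both questions for networks with metric shipping costs. An approximately optimal placement for the Offline surrogate, with a small percentage of extra units, can be operated online at a constant multiple of the optimal hindsight cost. No assumption on demand is needed. The extra units are necessary for such a guarantee, and for randomly ordered arrivals we determine the tradeoff to leading order.

### 1.1 Theoretical Results and Techniques

In **Section 3** we minimize the Offline surrogate. This problem contains metric $k$-median, which is the case of one order per scenario. With many orders, removing a unit displaces a chain of them, and the chain depends on the scenario. We prove that any placement with $k$ excess units contains $k$ units whose chains are disjoint in every scenario, and whose removal costs sum to at most twice the optimum. Alternating greedy additions and removals then gives an $O(\log(2/\varepsilon))$-approximation with $(1+\varepsilon)Q$ units. The factor is $O(1)$ if the expected surplus of supply over demand is $O(\varepsilon Q)$ (Theorem 1).

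In **Section 4** we add spare units at random next to the placed ones, and run the Robust Matching algorithm of Raghvendra (2016) without looking at them. An order that happens to receive a spare is left out of the algorithm's records. Duality bounds the total price of all unrecorded orders by a multiple of the hindsight cost. These orders are a random sample, so they also bound the price of all orders (Theorem 2). The policy needs no knowledge of the demand distribution or the horizon.

In **Section 5** we combine the two results (Theorem 3) and prove the tight bound for random order (Theorem 4). In **Section 6** we return to reward maximization with exactly $Q$ units.

| | Network | Demand | Units | Guarantee against hindsight |
|---|---|---|---|---|
| Epstein and Ma | any | has an $\alpha$-competitive policy | $Q$ | reward $\alpha(1-(1-1/d)^d)$ |
| Theorem 3 | metric | any | $(1+\varepsilon)Q$ | cost $O(\varepsilon^{-1}\log(2/\varepsilon))$ |
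| Theorem 3 | metric | random order | $(1+\varepsilon)Q$ | cost $O(\log^2(2/\varepsilon))$ |
| Theorem 4 | metric | random order | $(1+\varepsilon)Q$ | cost $(2+o(1))\ln(1/\varepsilon)$, tight |
| Corollary 1 | metric | any | $Q$ | reward $1-O(\sqrt{\sigma\log(1/\sigma)})$ |

*Table 1. Here $\sigma$ bounds the hindsight cost per order. All rows except Theorem 4 are polynomial-time.*

Two gaps remain. For arbitrary arrival orders, we only place the best factor between $\Omega(\log(1/\varepsilon))$ and $O(1/\varepsilon)$. We also do not obtain a constant approximation of the surrogate with exactly $Q$ units, which would remove one logarithm from Theorem 3.

The metric assumption cannot simply be dropped. With arbitrary costs in $\{0,1\}$ the surrogate encodes set cover, so a finite ratio in polynomial time requires logarithmically more inventory unless P = NP (Dinur and Steurer 2014).

### 1.2 Further Related Work

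**Joint placement and fulfillment.** Bai et al. (2022) give constant-factor reward guarantees for independent arrivals. Arlotto et al. (2023) study the joint problem through regret. Birge and DeValve (2025) approximate purchasing and placement when fulfillment is done in hindsight. We know of no earlier constant-factor cost guarantee that allows arbitrary demand and keeps inventory within a factor $1+\varepsilon$ of the budget.

**Online metric matching.** Without extra servers, the ratio for $N$ servers is $\Omega(\log N)$ (Meyerson et al. 2006), and $O(\log^2N)$ is achievable (Bansal et al. 2014). In random order it is $\Theta(\log N)$ (Raghvendra 2016). Our policy is Raghvendra's, and Lemma 6 is the duality argument behind his analysis. What we add is the random spares and the sampling argument. For i.i.d. requests and equally many servers, the question of Gupta et al. (2019) was recently answered with a constant ratio (Fakcharoenphol et al. 2026, Fan and Kang 2026; see also arXiv:2612.12210).

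**Excess supply.** The closest earlier result is that of Kalyanasundaram and Pruhs (2000), who obtain a constant ratio by doubling the stock at every site. Tripling it suffices for the greedy policy (Caragiannis et al. 2016), and one extra server per site gives a polylogarithmic deterministic ratio (Chung et al. 2008). When each site holds one unit, each of these at least doubles the inventory. Akbarpour et al. (2022) show the value of a small excess for uniformly random points on a line, and Yang and Yu (2024) treat smooth Euclidean distributions.

**Clustering.** Our surrogate is the chromatic $k$-median problem (Ding and Xu 2015). Greedy removal was analyzed for ordinary $k$-median by Chrobak et al. (2006), and Lemma 2 extends their per-step bound to matchings. Greedy addition follows Nemhauser et al. (1978).

## 2. Problem Statement

Warehouses $i\in[n]$ and demand nodes $j\in[m]$ lie in a metric space with distance $c$, and they may share locations. Shipping from $i$ to $j$ costs $c(i,j)$, and a lost sale costs $1$. No shipment costing more than $1$ is worth making, so we truncate $c$ at $1$, which preserves the triangle inequality. We represent lost sales by unlimited *dummy* units at a point whose distance to every other point is $1$.

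With rewards $r_{ij}=1-c(i,j)$, this is the model of Epstein and Ma, and reward equals the number of requests minus cost. The complete network in their experiments has this form.

**First stage problem – Inventory placement.** A placement $X$ is a set of units, each located at a warehouse. A warehouse may hold any number of units. We write $c$ also for distances between units and requests.

**Second stage problem – Fulfillment.** A random sequence of $T$ requests arrives, with $\mathbb E[T]<\infty$. Each must immediately receive an unused unit, possibly a dummy. The distribution of the sequence is arbitrary, but the sequence is independent of our random choices. Let $D$ be the vector of total demands by node.

The demand model is *exchangeable* if all arrival orders are equally likely given $D$. This allows any distribution of $D$, and it covers all three demand models in the experiments of Epstein and Ma.

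Let $\mathsf{OFF}(X,D)$ be the minimum cost of assigning the requests to distinct units of $X$ or dummies. The Offline surrogate and our benchmark are

$$\mathsf{OFF}(X)=\mathbb E_D[\mathsf{OFF}(X,D)],\qquad \mathsf{OFF}^*=\min_{|X|=Q}\mathsf{OFF}(X).$$

Let $X^*$ attain the minimum. No online solution with $Q$ units costs less than $\mathsf{OFF}^*$. Polynomial time means polynomial in $n$, $m$, $Q$ and the number of requests processed. We write $H_k$ for the $k$-th harmonic number, with $H_0=0$.

## 3. Optimizing the Offline Surrogate

Suppose first that the distribution of $D$ is given as a list of scenarios.

**Theorem 1.** *Let $0\le k\le Q$ be an integer, and let $s>0$ satisfy $s\ge\mathbb E[(Q-T)^+]$. In polynomial time we can find a placement $X$ of $Q+k$ units with $\mathsf{OFF}(X)\le\gamma\,\mathsf{OFF}^*$, where*

$$\gamma=\min\left\{1+4\ln\Big(1+\frac{2Q}{k+1}\Big),\ \ 5+20\ln\Big(1+\frac{4s}{k+1}\Big)\right\}.$$

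If $k\ge n$, rounding up the linear relaxation already achieves $\gamma=1$. The theorem matters when stock is thin relative to the number of warehouses.

### 3.1 Adding and Removing Units

We allow a set $A$ of *frozen* units, which the procedure never removes. In the next two lemmas, $X$ and $X'$ both contain $A$, and $|X'|=Q$. The first is the standard submodularity bound.

**Lemma 1.** $\displaystyle\sum_{u\in X'\setminus A}\big(\mathsf{OFF}(X)-\mathsf{OFF}(X+u)\big)\ge\mathsf{OFF}(X)-\mathsf{OFF}(X')$.

**Lemma 2.** *If $|X|=Q+k$, there is a set $Z\subseteq X\setminus A$ of $k$ units such that, for every $D$,*

$$\sum_{z\in Z}\big(\mathsf{OFF}(X-z,D)-\mathsf{OFF}(X,D)\big)\le2\,\mathsf{OFF}(X',D).$$

The set $Z$ does not depend on the scenario, so the inequality can be averaged over demand. Its right side does not involve the cost of $X$, so the losses from successive removals add without compounding.

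Given $A$, let $q=Q-|A|$. If $q=0$, output $A$ and $k$ arbitrary units. Otherwise proceed as follows.

1. Start with $A$ and $q+k$ further units at every warehouse.
2. Repeatedly remove the unfrozen unit whose removal increases $\mathsf{OFF}$ least, until $Q+k$ units remain.
3. For $R=\lceil\ln(3(k+1)H_{2nQ})\rceil$ rounds, add $q$ units one at a time, each where it reduces $\mathsf{OFF}$ most, and then repeat Step 2.

### 3.2 Freezing One Scenario

The loss of this procedure grows with $\log(q/k)$, so we want to freeze many units. A random input point is a good approximate median, and a random scenario can play the same role here. Given $D$, pick any $\min(T,Q)$ of its requests. Let $A(D)$ contain one unit for each, at the warehouse nearest to it.

**Lemma 3.** *Some placement $X'\supseteq A(D)$ of $Q$ units satisfies $\mathsf{OFF}(X')\le\mathsf{OFF}^*+2\,\mathsf{OFF}(X^*,D)$.*

The algorithm for Theorem 1 runs the procedure with $A=\emptyset$ and with $A=A(D)$ for every listed scenario, and returns the best result.

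### 3.3 Sample Average Approximation

For a general demand model, we run the algorithm on $K$ independent samples of $D$. Arrival orders are not needed.

**Lemma 4.** *Let $N=Q+k$, and define $\gamma$ using $s=1+\mathbb E[(Q-T)^+]$. The resulting placement $\hat X$ satisfies*

$$\mathbb E[\mathsf{OFF}(\hat X)]\le\gamma\,\mathsf{OFF}^*+N\sqrt{\frac{n\ln(N+1)}{2K}}+Qe^{-2K/Q^2}.$$

The proofs for this section are in Appendix A.

## 4. Fulfillment with Random Spares

Fix a placement $X$ and parameters $p\in(0,1)$ and $\tau>1$. Next to each unit $u$, stock $G_u$ *spares*, independently, with $\Pr(G_u\ge g)=p^g$ for $g\ge0$. The expected number of spares is $|X|p/(1-p)$. Dummy units get spares in the same way, which use no inventory.

**Theorem 2.** *There is a polynomial-time fulfillment policy whose expected cost on any fixed sequence with total demand $D$ is at most*

$$\frac{2\tau}{\tau-1}\cdot\frac1p\cdot\mathsf{OFF}(X,D).$$

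*If the requests arrive in uniformly random order, its expected cost is at most*

$$\frac{2\tau}{\tau-1}\cdot\frac{\ln(1/p)}{1-p}\cdot\mathsf{OFF}(X,D).$$

### 4.1 The Policy

The policy keeps a *ledger* $M$. It assigns some past requests, called *recorded*, to distinct units of $X$ or dummies. Spares never appear in it, and its assignments need not agree with the actual shipments. A unit is *free* if the ledger does not use it.

Form a directed graph on these units. If $M(r)=u$, there is an arc from $u$ to every other unit $v$, of length $\tau c(r,v)-c(r,u)$. The *price* $y_u$ is the length of a shortest path from $u$ to a free unit, so free units have price zero. The *quote* of a request $r$ is

$$\phi(r)=\min_u\{\tau c(r,u)+y_u\}.$$

When a request $r_0$ arrives, the policy takes three steps. Ties are broken by a fixed rule that ignores the spares.

1. Find $u_0$ attaining $\phi(r_0)$, and a simple shortest path $u_0,\dots,u_\ell$ to a free unit. For $h\ge1$, let $r_h$ be the request recorded at $u_{h-1}$.
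2. If $u_\ell$ has a spare left, ship the spare to $r_0$ and leave the ledger unchanged.
3. Otherwise ship $u_\ell$ to $r_0$, and set $M(r_h)=u_h$ for $h=0,\dots,\ell$.

A unit is shipped exactly when it stops being free, so the policy is feasible. Only one free dummy needs to be included in the graph.

### 4.2 Bounding the Quotes

**Lemma 5.** *Prices are well defined, nonnegative and nondecreasing over time. Every recorded request $r$ satisfies $\phi(r)\ge y_{M(r)}$.*

**Lemma 6.** *At any moment, the current quotes of all unrecorded requests, past and future, sum to at most $\tau\,\mathsf{OFF}(X,D)$.*

Without spares, Lemma 6 says less and less as the horizon runs out, because few requests remain unrecorded. With spares, a random $p$ fraction stays unrecorded forever. A request receives its quote before we learn whether it gets a spare, so the unrecorded requests carry a $p$ fraction of the total quote in expectation. The proofs of both lemmas and of Theorem 2 are in Appendix B.

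Randomness serves to spread a fraction of a spare over warehouses with little stock. If one more unit per warehouse is affordable, it can be avoided. The guarantee then holds even against an adversary who observes the policy.

**Proposition 1.** *Suppose $X$ has $x_i$ units at warehouse $i$. Stock $\lceil(1+\varepsilon)x_i\rceil$ units there and run the policy without spares. On every sequence, the cost is at most $\frac{2\tau}{\tau-1}(1+1/\varepsilon)\,\mathsf{OFF}(X,D)$.*

## 5. Approximating the Joint Problem

### 5.1 A Guarantee for Every Demand Model

Given $\varepsilon\in(0,1]$, the joint solution has three steps.

1. Compute $\hat X$ as in Lemma 4, with $k=\lfloor\varepsilon Q/2\rfloor$.
2. Draw spares with $p=\varepsilon/(6+\varepsilon)$, redrawing until at most $\varepsilon Q/2$ are stocked.
3. Run the policy of Section 4 with $\tau=3$.

**Theorem 3.** *For every demand model and every $\eta>0$, polynomially many samples in $n$, $Q$, $1/\varepsilon$ and $1/\eta$ suffice for this solution to use at most $(1+\varepsilon)Q$ units and have expected cost at most*

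$$\beta\gamma\,\mathsf{OFF}^*+\eta.$$

*Here $\beta=42/\varepsilon$ in general, and $\beta=7\ln(7/\varepsilon)$ for exchangeable demand. The placement factor satisfies both*

$$\gamma\le1+4\ln(1+4/\varepsilon)\qquad\text{and}\qquad\gamma=O\Big(\log\Big(2+\frac{\mathbb E[(Q-T)^+]}{\varepsilon Q}\Big)\Big).$$

*Proof.* Since $|\hat X|\le3Q/2$ and $p/(1-p)=\varepsilon/6$, the expected number of spares is at most $\varepsilon Q/4$. Each draw is therefore accepted with probability at least $1/2$. Costs are nonnegative, so conditioning on acceptance at most doubles the bounds of Theorem 2. This gives $6/p\le42/\varepsilon$ in general, and $6\ln(1/p)/(1-p)\le7\ln(7/\varepsilon)$ for exchangeable demand.

Average over demand and apply Lemma 4, with enough samples to make its additive error at most $\eta/\beta$. The bounds on $\gamma$ follow from $k+1\ge\max(1,\varepsilon Q/2)$. ∎

### 5.2 The Exact Tradeoff for Exchangeable Demand

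Consider the least expected cost of any placement of at most $(1+\varepsilon)Q$ units combined with any online policy. Let $\rho(\varepsilon)$ be the smallest number such that this cost is at most $\rho(\varepsilon)\,\mathsf{OFF}^*$ on every instance with exchangeable demand.

**Theorem 4.** *As $\varepsilon\to0$,*

$$\rho(\varepsilon)=2\ln(1/\varepsilon)\pm O(\log\log(1/\varepsilon)).$$

*In particular, no constant factor is possible without extra inventory.*

The proof is in Appendix C. Its lower bound adapts the standard star example and has $T=Q$. For such instances $\gamma=O(1)$, so Theorem 3 is tight up to a constant factor on them.

## 6. Extension to Reward Maximization with Exactly $Q$ Units

If extra units cannot be bought, they can be simulated at the price of a few lost sales. Take rewards $r_{ij}=1-c(i,j)$, and note that no solution earns more than $\mathbb E[T]$, even in hindsight.

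**Corollary 1.** *Suppose $\mathsf{OFF}^*\le\sigma\,\mathbb E[T]$ for a given $\sigma\in(0,1/2]$. For every demand model, we can efficiently find a placement of exactly $Q$ units and an online policy with expected reward at least*

$$\Big(1-O\big(\sqrt{\sigma\log(1/\sigma)}\big)\Big)\,\mathbb E[T]-\eta.$$

*For exchangeable demand, the factor is $1-O(\sigma\log^2(1/\sigma))$.*

*Proof.* Take the solution of Theorem 3 and stock a uniformly random subset of $Q$ of its units. Run the policy as if all units were present, and lose the sale whenever it selects a missing one. Each unit is present with probability at least $1-\varepsilon$, conditional on the simulated run. That run earns at least $(1-\beta\gamma\sigma)\mathbb E[T]-\eta$ and at most $\mathbb E[T]$ in expectation. The actual reward is therefore at least $(1-\varepsilon-\beta\gamma\sigma)\mathbb E[T]-\eta$. Choose $\varepsilon=\sqrt{\sigma\ln(1/\sigma)}$ in general, and $\varepsilon=\sigma$ for exchangeable demand. ∎

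Thus, whenever demand can be served cheaply in hindsight, nearly all of the reward can be earned online, however the orders are correlated.

## Appendix A. Proofs of Section 3

### A.1 Proof of Lemma 1

Regard $B=X'\setminus A$ as new units, distinct from those of $X$. Fix $D$, and let $\mu$ and $\mu'$ be optimal assignments for $X$ and $X\cup B$. The cost of $\mu'$ is at most $\mathsf{OFF}(X',D)$.

Both assignments cover every request. Hence each component of their symmetric difference is a cycle, or a path with exactly one end that is unused by $\mu$. Each component therefore contains at most one unit of $B$.

Switching $\mu$ along a component without such a unit saves nothing, because $\mu$ is optimal. Switching along the component containing $u\in B$ saves at most $\mathsf{OFF}(X,D)-\mathsf{OFF}(X+u,D)$, and this quantity is nonnegative for every $u\in B$. The savings over all components equal the cost of $\mu$ minus the cost of $\mu'$. Taking expectations proves the lemma. ∎

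### A.2 Proof of Lemma 2

Let $\pi:X'\to X$ be an injection minimizing $\sum_vc(v,\pi(v))$. We may assume that it fixes $A$. Indeed, if $\pi(a)\ne a$ for some $a\in A$, map $a$ to itself, and map the former preimage of $a$, if any, to the former image of $a$. By the triangle inequality the cost does not increase. Set $Z=X\setminus\pi(X')$.

Fix $D$, and let $\mu$ and $\mu'$ be optimal assignments for $X$ and $X'$. Extend $\pi$ by mapping the dummies used by $\mu'$ to distinct dummies not used by $\mu$.

For $z\in Z$, build a chain starting at $u_0=z$. While $u_{h-1}$ is used by $\mu$, define

$$r_h=\mu^{-1}(u_{h-1}),\qquad v_h=\mu'(r_h),\qquad u_h=\pi(v_h).$$

The map $u_{h-1}\mapsto u_h$ is injective and never takes a value in $Z$. So each chain ends at a unit $u_\ell$ unused by $\mu$, and different chains are disjoint.

Reassigning each $r_h$ to $u_h$ gives an assignment that avoids $z$. Two applications of the triangle inequality give

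$$c(r_h,u_h)-c(r_h,u_{h-1})\le2c(r_h,v_h)+\big[c(v_h,u_h)-c(v_h,u_{h-1})\big].$$

We claim that the bracketed terms sum to at most zero. Only $v_\ell$ can be a dummy, and in that case $c(v_\ell,u_\ell)=0$, so its term is nonpositive. For the other terms, change $\pi$ by mapping each non-dummy $v_h$ to $u_{h-1}$. This is again an injection from $X'$ to $X$, since $u_0\notin\pi(X')$. The minimality of $\pi$ proves the claim.

Removing $z$ therefore costs at most $2\sum_hc(r_h,\mu'(r_h))$. Summing over the disjoint chains gives at most $2\,\mathsf{OFF}(X',D)$. ∎

### A.3 Proof of Lemma 3

Moving a unit by a distance $\delta$ increases the cost of any scenario by at most $\delta$. Since $c\le1$, some optimal assignment of $D$ to $X^*$ serves exactly $\min(T,Q)$ requests with real units. Move each of these units to the warehouse nearest its request. Each moves at most twice its shipping distance. If $T\le Q$, the result contains $A(D)$.

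If $T>Q$, at most $T-Q$ of the requests defining $A(D)$ were not served. Moving that many units again, each by at most $1$, produces $A(D)$. The assignment already pays $T-Q$ for lost sales. In both cases the total movement is at most $2\,\mathsf{OFF}(X^*,D)$. ∎

### A.4 Proof of Theorem 1

Fix $A$. Let $X'$ be the best placement of $Q$ units containing $A$, and write $V=\mathsf{OFF}(X')$ and $h=H_{q+k}-H_k$. We show that the procedure returns cost at most $(1+4h)V$. This is immediate if $q=0$, so assume $q\ge1$, in which case $h\ge1/(k+1)$.

Call $(\mathsf{OFF}(X)-V)^+$ the *excess* of $X$. By Lemma 2, a greedy removal from $Q+j$ units costs at most $2V/j$. The initial placement contains a copy of $X'$, so the excess after Step 2 is at most $2H_{2nQ}V$.

By Lemma 1, each greedy addition multiplies the excess by at most $1-1/q$. One round thus turns an excess of $E$ into at most $E/e+2hV$. After $R$ rounds the excess is at most

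$$\Big(2e^{-R}H_{2nQ}+\frac{2e}{e-1}h\Big)V\le\Big(\frac23+\frac{2e}{e-1}\Big)hV\le4hV.$$

Convexity of $1/x$ gives

$$h\le\ln\frac{q+k+1/2}{k+1/2}\le\ln\Big(1+\frac{2q}{k+1}\Big).$$

Taking $A=\emptyset$ proves the first bound on $\gamma$.

By Markov's inequality, the events $\mathsf{OFF}(X^*,D)>2\,\mathsf{OFF}^*$ and $(Q-T)^+>2s$ each have probability less than $1/2$. Some scenario $D$ avoids both. For $A=A(D)$ we have $q\le2s$, and Lemma 3 gives $V\le5\,\mathsf{OFF}^*$. This proves the second bound. Each run evaluates $\mathsf{OFF}$ polynomially many times, and each evaluation solves one assignment problem per scenario. ∎

### A.5 Proof of Lemma 4

Hats denote sample averages. There are at most $(N+1)^n$ placements of $N$ units, and each has reward $T-\mathsf{OFF}(X,D)\in[0,N]$. By Hoeffding's maximal inequality, the expected maximum amount by which a sample-average reward exceeds its mean is at most $N\sqrt{n\ln(N+1)/(2K)}$. Since $\mathbb E[\hat T]=\mathbb E[T]$,

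$$\mathbb E[\mathsf{OFF}(\hat X)]\le\mathbb E[\widehat{\mathsf{OFF}}(\hat X)]+N\sqrt{\frac{n\ln(N+1)}{2K}}.$$

The sample average of $(Q-T)^+$ is at most $s$ except with probability $e^{-2K/Q^2}$. When it is, Theorem 1 gives $\widehat{\mathsf{OFF}}(\hat X)\le\gamma\,\widehat{\mathsf{OFF}}(X^*)$. In every case, $\widehat{\mathsf{OFF}}(\hat X)\le\hat T\le\widehat{\mathsf{OFF}}(X^*)+Q$. The lemma follows from $\gamma\ge1$ and $\mathbb E[\widehat{\mathsf{OFF}}(X^*)]=\mathsf{OFF}^*$. ∎

## Appendix B. Proofs of Section 4

### B.1 Proof of Lemma 5

Call a vector $w\ge0$ *valid* if it vanishes on free units and

$$c(r,M(r))+w_{M(r)}\le\tau c(r,v)+w_v\quad\text{for every recorded }r\text{ and every unit }v.\tag{1}$$

If $w$ is valid, every arc $(u,v)$ has length at least $w_u-w_v$. There is then no negative cycle, and the prices satisfy $y\ge w$. The shortest-path inequalities show that $y$ is itself valid, the case $v=M(r)$ following from $\tau>1$. In particular, $\phi(r)\ge y_{M(r)}$ for recorded $r$.

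The zero vector is valid for the empty ledger. It now suffices to show that the old prices remain valid after an update. The set of free units only shrinks. The new request satisfies (1) by the choice of $u_0$. For $h\ge1$, the arc $(u_{h-1},u_h)$ lies on a shortest path, so for every $v$,

$$c(r_h,u_h)+y_{u_h}\le\tau c(r_h,u_h)+y_{u_h}=c(r_h,u_{h-1})+y_{u_{h-1}}\le\tau c(r_h,v)+y_v.$$

The other recorded requests keep their units. ∎

### B.2 Proof of Lemma 6

Let $\mu$ attain $\mathsf{OFF}(X,D)$. Summing over all $T$ requests gives

$$\sum_r\phi(r)\le\sum_r\big(\tau c(r,\mu(r))+y_{\mu(r)}\big)\le\tau\,\mathsf{OFF}(X,D)+\sum_uy_u.\tag{2}$$

Free units have price zero. By Lemma 5, the recorded requests therefore contribute at least $\sum_uy_u$ to the left side. Subtracting this proves the lemma. ∎

### B.3 Proof of Theorem 2

Fix the sequence. Let $\xi_t=1$ if arrival $t$ is recorded, and $\xi_t=0$ if it receives a spare. Every earlier inspection of a free unit found a spare. By memorylessness, the next inspection finds one with probability $p$, given the history. Thus the $\xi_t$ are independent with mean $1-p$, whatever the sequence.

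For arrival $t$, let $\phi_t$ be its quote on arrival, and use its path to define

$$a_t=\sum_{h=0}^\ell c(r_h,u_h),\qquad b_t=\sum_{h=1}^\ell c(r_h,u_{h-1}).$$

Then $\phi_t=\tau a_t-b_t$. By the triangle inequality, the shipment costs at most $a_t+b_t$.

The sum $\sum_t\xi_t(a_t-b_t)$ is the total distance in the final ledger, so it is nonnegative. Therefore

$$\sum_t\xi_t(a_t+b_t)\le2\sum_t\xi_ta_t\le\frac2{\tau-1}\sum_t\xi_t\phi_t.\tag{3}$$

The numbers $a_t$, $b_t$ and $\phi_t$ are determined before $\xi_t$. Taking expectations in (3) and dividing by $1-p$ gives

$$\mathbb E[\text{cost}]\le\frac2{\tau-1}\,\mathbb E\Big[\sum_t\phi_t\Big].\tag{4}$$

**Arbitrary order.** Quotes never decrease. Applying Lemma 6 after the last arrival gives $\sum_t(1-\xi_t)\phi_t\le\tau\,\mathsf{OFF}(X,D)$. The left side has expectation $p\,\mathbb E[\sum_t\phi_t]$, so (4) proves the first bound.

**Random order.** The law of $(\xi_t)$ does not depend on the sequence, so $(\xi_t)$ is independent of the order. The ledger depends only on the ordered list of recorded requests. Condition on $(\xi_t)$ and on this list just before time $t$, and suppose the list has length $j$. Arrival $t$ is then uniform among the other $T-j$ requests. By Lemma 6, its expected quote is at most $\tau\,\mathsf{OFF}(X,D)/(T-j)$.

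Let $B=T-\sum_t\xi_t$, which is binomial with parameters $T$ and $p$. Summing over the recorded arrivals gives

$$(1-p)\,\mathbb E\Big[\sum_t\phi_t\Big]=\mathbb E\Big[\sum_t\xi_t\phi_t\Big]\le\tau\,\mathsf{OFF}(X,D)\,\mathbb E[H_T-H_B].$$

For $T\ge1$,

$$\frac{d}{dp}\mathbb E[H_B]=T\,\mathbb E\Big[\frac1{1+\mathrm{Bin}(T-1,p)}\Big]=\frac{1-(1-p)^T}{p}\le\frac1p.$$

Integrating from $p$ to $1$ gives $\mathbb E[H_T-H_B]\le\ln(1/p)$. Together with (4), this proves the second bound. ∎

### B.4 Proof of Proposition 1

Every request is recorded. Let $y$ be the final prices and $\Phi$ the sum of the final quotes. By (3) and Lemma 5, the cost is at most $2\Phi/(\tau-1)$, and $\sum_uy_u\le\Phi$.

Choose the assignment $\mu$ in (2) to use only free dummies and the $x_i$ lowest-priced units at each warehouse $i$. These have total price at most $\sum_uy_u/(1+\varepsilon)$. Hence $\Phi\le\tau\,\mathsf{OFF}(X,D)+\Phi/(1+\varepsilon)$, and rearranging proves the claim. ∎

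## Appendix C. Proof of Theorem 4

Write $L=\ln(1/\varepsilon)$, and assume $L\ge2$.

**Upper bound.** Apply Theorem 2 to $X^*$, with $\tau=L$ and $p=\varepsilon/(L+\varepsilon)$. The expected number of spares is $\varepsilon Q/L$, so there are at most $\varepsilon Q$ with probability at least $1-1/L$. Conditioning on this event gives

$$\rho(\varepsilon)\le\frac{2(1+\varepsilon/L)\ln(1+L/\varepsilon)}{(1-1/L)^2}=2L+2\ln L+O(1).$$

**Lower bound.** Take a star with $n$ leaves and edge length $\delta=1/(2n)$. Each leaf is both a warehouse and a demand node, and the center is a demand node. Let $Q=T=n$ and $\theta=\varepsilon L$.

Each arrival is at the center with probability $\theta$, independently. Otherwise it is at a uniformly random leaf that has not yet ordered. A sequence with $z$ arrivals at the center and distinct leaves has probability $\theta^z(1-\theta)^{n-z}z!/n!$, so this model is exchangeable. Placing one unit at each leaf shows that $\mathsf{OFF}^*\le\delta\theta n$.

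Consider any placement and policy. We may assume that there are between $n$ and $(1+\varepsilon)n$ units. One lost sale costs at least as much as shipping all $n$ orders, so we may also assume that no sale is lost.

Let $Z_t$ count the arrivals at the center among the first $t$. At that time, $n-t+Z_t$ leaves have not ordered, and at most $(1+\varepsilon)n-t$ units remain. At least $Z_t-\varepsilon n$ of those leaves are therefore empty. An order at an empty leaf costs $2\delta$, and an order at the center costs $\delta$. Hence

$$\mathbb E[\text{cost}]\ge\delta\theta n+2\delta(1-\theta)\sum_{t=0}^{n-1}\mathbb E\Big[\frac{(Z_t-\varepsilon n)^+}{n-t+Z_t}\Big].$$

Each fraction lies in $[0,1]$. Divide by $\delta\theta n$ and let $n\to\infty$. The law of large numbers and bounded convergence give

$$\rho(\varepsilon)\ge1+2(1-\theta)\int_0^1\frac{x-1/L}{1-(1-\theta)x}\,dx.$$

Write $x-1/L=(1-1/L)-(1-x)$, and use $1-x\le1-(1-\theta)x$. This yields

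$$\rho(\varepsilon)\ge2\Big(1-\frac1L\Big)\ln\frac1\theta-1\ge2L-2\ln L-3.\qquad∎$$
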